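\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\cP{\mathcal{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\wt{\widetilde}

\title{A Toric Formula for Quantum Wall-Crossing and Positivity for Two Root Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum cluster variables are conjectured to have positive Laurent expansions, but for skew-symmetrizable matrices the conjecture is open, and the positivity of quantum theta functions can fail. We prove positivity of both, in arbitrary rank, when the symmetrizer takes the values $\delta$ and $n\delta$ and the entries of the exchange matrix have a common divisor $r\geq\max(n,6)$. No acyclicity and no arithmetic relation between $r$ and $n$ is assumed. The main tool is a formula for the walls created by a collision of two walls, as Hilbert series of modules built from a toric ring twisted by a root of unity. Positivity then comes from systems of parameters of prescribed degrees, without Hodge theory.
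\end{abstract}

\section{Introduction}
The cluster algebras of Fomin and Zelevinsky \cite{FZ} are generated by cluster variables, each of which is a Laurent polynomial in every cluster. The coefficients of these polynomials are nonnegative \cite{LS,GHKK}. Berenstein and Zelevinsky \cite{BZ} defined a quantum version from an exchange matrix $B$ and a diagonal \textbf{symmetrizer} $D$ with $DB$ skew-symmetric. The \textbf{quantum positivity conjecture} says that the coefficients, which are now Laurent polynomials in the quantum parameter, themselves have nonnegative coefficients.

The theta functions form a larger family containing the cluster variables. Their quantum versions are not always positive, and Nakanishi \cite[Problem 12.10]{N2} records that the exact condition for positivity of the underlying scattering diagram is unknown. The closest earlier results are these:
\begin{itemize}
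\item For skew-symmetric $B$, Davison \cite{D} proved positivity of quantum cluster variables, and Davison and Mandel \cite{DM} proved it for theta functions and their structure constants.
\item In rank two, positivity of greedy elements and theta functions can fail when neither entry of $D$ divides the other \cite{LLRZ,CFMM,N1}.
\item In rank two, when one entry divides the other, Tang \cite{T2} proved the positivity conjectured in \cite{LLRZ}.
\item Tang \cite{T3} proved positivity of cluster variables in rank three, using a theorem for mutation-acyclic matrices announced there.
\end{itemize}
We treat matrices of any rank that need not be skew-symmetric or mutation-acyclic.

\begin{theorem}\label{main}
Let $n\geq2$. Consider a quantum cluster algebra whose symmetrizer has all its entries in $\{\delta,n\delta\}$, and suppose that the entries of the principal part $B$ of its exchange matrix have a common divisor $r\geq\max(n,6)$. Then the following are Laurent polynomials in the quantum parameter with nonnegative integer coefficients:
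\begin{enumerate}
\item the coefficients of every quantum theta function, at every generic point;
\item the structure constants for multiplication of quantum theta functions;
\item the Laurent coefficients of every quantum cluster variable, in every seed.
\end{enumerate}
\end{theorem}

Thus, for any matrix $B_0$ with such a symmetrizer, positivity holds for all sufficiently large multiples $rB_0$, with a bound independent of $B_0$ and of its size. The frozen rows are unrestricted. We do not settle the full conjecture: we have not been able to remove the hypothesis on $r$.

The difficulty is already visible for $n=6$. Walls with quantum parameters $q$ and $q^6$ create walls with parameters $q^2$ and $q^3$, which is exactly the pair responsible for the rank two counterexample. In rank two these new walls never meet, but in higher rank they do. We show that such a wall always carries a factor $1+q+\cdots+q^{w-1}$ with $w\geq n-1$, that this factor absorbs the negative terms, and that it survives later collisions.

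The reduction to collisions of two walls follows the strategy of \cite{GHKK,DM}. The use of Schur functions and unimodality in Case 2 of Theorem \ref{twowall} is as in \cite{T2}. The idea of proving positivity of a quotient of $q$-integers by a system of parameters appears in Haiman's work on rational $q$-Catalan numbers \cite{Ha}.

\section{Definitions}
\subsection{General Definitions}

\begin{definition}[Quantum Torus]
Let $\wt B$ be an $M\times N$ integer matrix with principal part $B$, and let $\Lambda$ be a skew-symmetric form on $\Z^M$ with $\wt B^T\Lambda=(D\ 0)$. The \textbf{quantum torus} has basis $X^m$, $m\in\Z^M$, with $X^mX^{m'}=v^{\Lambda(m,m')}X^{m+m'}$. We divide $\Lambda$ by $\delta$ and rename $v^\delta$ as $v$, so that the entries $d_k$ of $D$ lie in $\{1,n\}$. Products may then involve fractional powers of $v$, which is harmless. Put
$$q=v^2,\qquad \cP=\N[v^{\pm1}],\qquad [w]=1+q+\cdots+q^{w-1}.$$
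\end{definition}

\begin{definition}[Classes]
A \textbf{class} is a nonzero $\gamma\in\N^N$, and its degree is $\sum\gamma_k$. Put
$$Y^\gamma=X^{\wt B\gamma},\qquad (\gamma,m)=\sum_{k\leq N}\gamma_kd_km_k,\qquad \omega(\gamma,\gamma')=\gamma^TDB\gamma',\qquad c(\gamma)=\gcd(n,d_1\gamma_1,\ldots,d_N\gamma_N).$$
Then $Y^\gamma X^m=q^{(\gamma,m)}X^mY^\gamma$, and $c(\gamma)$ divides $(\gamma,m)$. If $r$ divides $B$, skew-symmetry gives
\begin{equation}\label{div}
r\cdot\lcm(c(\gamma),c(\gamma'))\ \mid\ \omega(\gamma,\gamma').
\end{equation}
\end{definition}

\begin{definition}[$E_\eta$]
For $H\in\mathbb{Q}(v)$ and $\eta=\pm1$, let
$$E_\eta(H,x)=\exp\sum_{k\geq1}\eta^{k-1}H(v^k)\frac{x^k}{k}=\sum_{i\geq0}\frac{x^i}{i!}\sum_{\pi\in S_i}\chi_\eta(\pi)H_\pi .$$
Here $\chi_+$ is the trivial character, $\chi_-$ is the sign, and $H_\pi=\prod H(v^k)$ over the cycle lengths $k$ of $\pi$. The operation $E_\eta$ turns sums in $H$ into products, and $E_-(1,x)=1+x$, $E_+(1,x)=(1-x)^{-1}$.
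\end{definition}

\begin{definition}[Atom]
An \textbf{atom} of \textbf{period} $a$ is a series $[w]/(1-q^a)$, where either $a\in\{1,n\}$ and $w=1$, or $a$ is a divisor of $n$ with $1<a<n$ and $w\geq n-1$. For $c\mid n$, let $\cC_c$ be the set of finite $\cP$-linear combinations of atoms with periods dividing $c$. Note that $(1-q^c)\cC_c\subset\cP$. A \textbf{good factor} of class $\gamma$ is an element $E_\eta(H,Y^\gamma)$ with $H\in\cC_{c(\gamma)}$.
\end{definition}

\subsection{Definitions for Scattering}\label{scat}

\begin{definition}[Scattering Diagram]
A \textbf{wall} is a closed convex rational polyhedral cone of full dimension in a hyperplane $\gamma^\perp\subset\R^M$, together with a power series $E$ in $Y^\gamma$ with constant term 1. It is \textbf{incoming} if it contains $\wt B\gamma$. Crossing it from the side $(\gamma,\cdot)>0$ acts by $Z\mapsto E^{-1}ZE$. A \textbf{scattering diagram} is a collection of walls, finite in each degree. It is \textbf{consistent} if the product of the $E^{\pm1}$ along every generic loop is 1.
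\end{definition}

Up to equivalence there is a unique consistent diagram $\mathfrak D$ whose incoming walls are the hyperplanes $e_k^\perp$, $k\leq N$, with the good factors $E_-\big(v^{d_k}/(1-q^{d_k}),Y^{e_k}\big)$ \cite{KS,GHKK,M}.

\begin{definition}[Theta Function]
A \textbf{broken line} is a piecewise linear path that comes from infinity carrying the monomial $X^g$. While it carries a multiple of $X^m$ it has velocity $-m$. At a wall, its monomial is replaced by one term of its image under the crossing. The expansion of the \textbf{theta function} $\vartheta_g$ at a generic point is the sum of the final monomials of the broken lines ending there.
\end{definition}

We use two standard facts \cite{M,DM}, neither of which depends on positivity. Expansions at different points are related by wall-crossing. Each structure constant is a sum, over certain pairs of broken lines, of the product of their final coefficients and a power of $v$.

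\section{Two-Wall Formula}
\subsection{Derivation}
Let $yx=q^\omega xy$ with $\omega$ a positive integer, and fix $H,H'\in\mathbb{Q}(v)$ and signs $\eta,\eta'$. Also fix an integer $e$, of which only the parity matters. We will rewrite $E_\eta(H,x)E_{\eta'}(H',y)$ in the opposite order.

Let $I,J$ be disjoint sets of sizes $i,j$, and let $\C[z]$ be the polynomial ring in variables $z_{\alpha\beta}$ of degree $\omega$, for $\alpha\in I$ and $\beta\in J$. For a graded representation $W$ of $S=S_I\times S_J$, write $\Tr(\pi|W)$ for the graded trace, a series in $q$, and put
$$\langle W\rangle=\frac{1}{i!\,j!}\sum_{\pi=(\pi_1,\pi_2)\in S}\chi_\eta(\pi_1)\chi_{\eta'}(\pi_2)\,H_{\pi_1}H'_{\pi_2}\,\frac{\Tr(\pi|W)}{\Tr(\pi|\C[z])}.$$

Suppose $i,j\geq1$, and write $(i,j)=d(i_0,j_0)$ with $d=\gcd(i,j)$. Choose a primitive $d$th root of unity $\zeta_0$, set
$$\varepsilon=(-1)^{ei_0j_0},\qquad \zeta=\varepsilon^{d-1}\zeta_0,$$
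and choose $\tau,\tau'\in\C^*$ with $\tau^{i_0}=\zeta\tau'^{j_0}$. For $h\in\Z^{I\sqcup J}$ put
$$(\nabla h)_{\alpha\beta}=h_\alpha-h_\beta,\qquad \tau(h)=\tau^{\sum h_\alpha}\,\tau'^{-\sum h_\beta}.$$
Since $\zeta^d=1$, the number $\tau(h)$ depends only on $\nabla h$. We write $|f|$ for the sum of the entries of an array $f$.

\begin{definition}[Twisted Toric Ring]
Let $\sigma$ have degree $d\omega$. The \textbf{twisted toric ring} $Z_{ij}$ is the quotient of $\C[z][\sigma]$ by all homogeneous relations
$$z^{f+\nabla h}\sigma^{k'}=\tau(h)\,z^f\sigma^k$$
between monomials with nonnegative exponents. The group $S$ acts on it, fixing $\sigma$.
\end{definition}

These relations resemble Batyrev's presentation of toric quantum cohomology \cite{Ba}. They include
\begin{equation}\label{rows}
\prod_\beta z_{\alpha\beta}=\tau\sigma^{j_0},\qquad \prod_\alpha z_{\alpha\beta}=\tau'\sigma^{i_0}.
\end{equation}

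\begin{lemma}\label{cm}
$Z_{ij}$ is a Cohen--Macaulay domain of dimension $ij-i-j+2$.
\end{lemma}
\begin{proof}
The matrix of $\nabla$ is totally unimodular of rank $i+j-1$, so its image is saturated. We can therefore rescale the $z_{\alpha\beta}$, ignoring $S$, to make every $\tau(h)$ equal to 1. Then $Z_{ij}$ is the ring of the semigroup of pairs $(f\bmod\operatorname{im}\nabla,\ |f|+dk)$ with $f\geq0$ and $k\geq0$. Suppose $(f,l)$ lies in the group generated by this semigroup and has a positive multiple in the semigroup. Then some real $h$ satisfies $f+\nabla h\geq0$ and $|f+\nabla h|\leq l$. By total unimodularity some integral $h$ does, and $d$ divides $l-|f+\nabla h|$. So the semigroup is normal, and rings of normal affine semigroups are Cohen--Macaulay \cite{Ho}.
\end{proof}

\begin{theorem}\label{formula}
Let $H_{ij}=\langle Z_{ij}/\sigma Z_{ij}\rangle$ and $\eta_{ij}=\eta^i\eta'^j(-1)^{eij}$. Then, with the product in order of increasing $i/j$,
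$$E_\eta(H,x)\,E_{\eta'}(H',y)=E_{\eta'}(H',y)\prod_{i,j\geq1}E_{\eta_{ij}}(H_{ij},x^iy^j)\ E_\eta(H,x).$$
\end{theorem}
\begin{proof}
Given $f\in\N^{I\times J}$, call $U\subset I\sqcup J$ \emph{closed} if $f_{\alpha\beta}>0$ whenever $\alpha\notin U$ and $\beta\in U$. Equivalently, $f+\nabla1_U\geq0$. The \emph{slope} of a nonempty $U$ is $|U\cap I|/|U\cap J|$. Call $f$ \emph{semistable} if no closed set has slope less than $i/j$, and let $\cA_{ij}$ be the span of the $z^f$ with $f$ semistable.

\paragraph{Step 1: separating the slopes.} This is the Harder--Narasimhan recursion, as in \cite{R}. Closed sets are stable under union and intersection. Taking the largest closed set of least slope and repeating on its complement gives a unique ordered partition of $I\sqcup J$ with the following properties. The blocks have strictly increasing slopes, $f$ is semistable on each block, and $f_{\alpha\beta}\geq1$ when $\alpha$ lies in a later block than $\beta$. The entries between different blocks are otherwise unrestricted, so their contribution cancels against the denominator in $\langle\ \rangle$. The forced 1's contribute exactly the power of $q^\omega$ produced by multiplying the monomials $x^iy^j$ of the blocks in order. Hence
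$$E_\eta(H,x)E_{\eta'}(H',y)=\sum_{i,j\geq0}\langle\C[z]\rangle x^iy^j$$
is the product, over increasing slopes $i_0/j_0$, of the series $1+A$, where $A=\sum_{d\geq1}\langle\cA_{di_0,dj_0}\rangle x^{di_0}y^{dj_0}$. The slopes $0$ and $\infty$ give the two outer factors. Fix any other slope, and regard $A$ as a series in $u=x^{i_0}y^{j_0}$.

\paragraph{Step 2: a resolution.} If $f$ and $f+\nabla h$ are nonnegative and $h$ is integral, then the sets $\{h\geq k\}$ are closed. Also $|\nabla1_U|=j|U\cap I|-i|U\cap J|$. So $f$ is semistable exactly when it minimizes $|f|$ among the nonnegative arrays in its coset modulo $\operatorname{im}\nabla$. Thus $Z_{ij}/\sigma Z_{ij}$ is a direct sum of lines, one for each coset containing a nonnegative array, and each line is spanned by $z^f$ for any semistable $f$ in the coset.

The semistable arrays in the coset of such an $f$ correspond to the lattice points of the polytope
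$$\{h\in\R^{I\sqcup J}/\R:\ f+\nabla h\geq0,\ |\nabla h|=0\}.$$
This is a face of the polyhedron $f+\nabla h\geq0$. It is therefore triangulated by the hyperplanes on which a difference of two coordinates is an integer (compare \cite{LP}). The simplices have vertices $h,h+1_{U_1},\ldots,h+1_{U_{m-1}}$ for a chain of proper nonempty subsets $U_k$.

It follows that a simplex with $m$ vertices, one of them marked, amounts to the following data: an ordered partition into $m$ blocks of slope $i/j$, and an array that is semistable on each block and has $f_{\alpha\beta}\geq1$ when $\alpha$ lies in a later block than $\beta$. Let $W_m$ be the graded space with these data as a basis. Moving the mark to the next vertex moves the first block to the end. If that block has size $d_1(i_0,j_0)$, this multiplies the generator $z^f$ of the line by $\zeta^{d_1}$ and the orientation by $(-1)^{m-1}$.

Let $T$ be the operator on $W_m$ that rotates the blocks and multiplies by $(-1)^{m-1}\zeta^{-d_1}$, so that $T^m=1$. The coinvariants of $T$ are the $(m-1)$-chains of all our polytopes, with coefficients in the corresponding lines. Polytopes are contractible, so
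$$H_{ij}=\sum_{m\geq1}(-1)^{m-1}\big\langle W_m/(T-1)W_m\big\rangle.$$

\paragraph{Step 3: taking traces.} We average over the powers $T^p$, as in Witt's count of necklaces. Put $m'=\gcd(p,m)$, $m=km'$ and $p=p'm'$. Only partitions whose block sizes have period $m'$ contribute to the trace of $\pi T^p$, and this forces $k\mid d$. On them, $T^p$ has scalar factor $(-1)^{m-m'}\zeta^{-p'd/k}$.

The permutation $\pi$ then permutes the blocks in $m'$ cycles of length $k$. Its cycle lengths are $k$ times those of $\pi^k$ on $m'$ representative blocks, and its character value differs from the one there by $(\eta^{i_0}\eta'^{j_0})^{(k-1)d/k}$. The entries between blocks cancel as in Step 1. Apart from these scalars, the contribution of $T^p$ to $H_{ij}x^iy^j$ is thus the term of degree $d$ in $A(v^k,u^k)^{m'}$.

Since $p'$ is prime to $k$, we have $\varepsilon^{(d-1)p'd/k}=\varepsilon^{(k-1)d/k}$. So the sum of $\zeta^{-p'd/k}$ over $p'$ is $\mu(k)\varepsilon^{(k-1)d/k}$, where $\mu$ is the M\"obius function. Put $\eta_0=\varepsilon\eta^{i_0}\eta'^{j_0}$, and let $\psi_k$ be the substitution $v\mapsto v^k$, $u\mapsto\eta_0^{k-1}u^k$. We obtain
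$$\sum_{d\geq1}H_{di_0,dj_0}x^{di_0}y^{dj_0}=\sum_{k,m'\geq1}\frac{\mu(k)(-1)^{m'-1}}{km'}\psi_k(A)^{m'}=\sum_{k\geq1}\frac{\mu(k)}{k}\psi_k\log(1+A).$$
As $\psi_k\psi_l=\psi_{kl}$ and $\eta_0^d=\eta_{ij}$, M\"obius inversion gives $1+A=\prod_dE_{\eta_{ij}}(H_{ij},x^iy^j)$.
\end{proof}

\subsection{Formula Discussion}
The purpose of the twist is the following property, which will let us read $H_{ij}$ as a Hilbert series.

\begin{lemma}\label{twist}
Let $F_\alpha,F'_\beta,\sigma\in\C$, and let $e'\geq1$ have the parity of $e$. Suppose that $z_{\alpha\beta}=(F_\alpha-F'_\beta)^{e'}$ and $\sigma$ satisfy the relations of $Z_{ij}$.
\begin{enumerate}
\item If $\sigma=0$, then all the $F_\alpha$ and $F'_\beta$ are equal.
\item If $\sigma\neq0$, then no integer $\kappa\geq3$ divides all the multiplicities in both lists $(F_\alpha)$ and $(F'_\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise, let $U$ be the set of indices at which one given value is taken. The relation for $h=1_U$ compares the nonzero numbers $\prod_{\alpha\in U,\beta\notin U}z_{\alpha\beta}$ and $\prod_{\alpha\notin U,\beta\in U}z_{\alpha\beta}$, so it cannot involve $\sigma$. Hence $U$ has size $d_1(i_0,j_0)$ with $0<d_1<d$, and the ratio of these numbers is $\zeta^{d_1}$. The other level sets also have slope $i/j$, and one of size $d_2(i_0,j_0)$ contributes $\varepsilon^{d_1d_2}$ to the ratio. So $\zeta^{d_1}=\varepsilon^{d_1(d-d_1)}=\varepsilon^{d_1(d-1)}$. This says that $\zeta_0^{d_1}=1$, a contradiction.

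(2) Such a $\kappa$ would divide $d$. Choose $U$ containing a fraction $1/\kappa$ of the indices for each value in each list. Then $\prod_{\alpha\in U}\prod_\beta z_{\alpha\beta}=\prod_{\beta\in U}\prod_\alpha z_{\alpha\beta}$. By \eqref{rows}, $\zeta^{d/\kappa}=1$. So $\zeta_0^{2d/\kappa}=1$, which is impossible for $\kappa\geq3$.
\end{proof}

\begin{example}
Take $\omega=e=1$, $\eta=\eta'=-1$, and $H=H'=1/(1-q)$. For $i=j=2$ we have $\zeta=1$, and $Z_{22}/\sigma Z_{22}$ is given by $z_{11}=z_{22}$, $z_{12}=z_{21}$ and $z_{11}z_{12}=0$. Each $\pi$ contributes $\chi_-(\pi_1)\chi_-(\pi_2)(1+q)/(1-q)$ to the sum. So $H_{22}=0$, in agreement with the pentagon identity.
\end{example}

\begin{example}\label{bad}
We always have $H_{11}=(1-q^\omega)HH'$. Suppose $H=1/(1-q^a)$ and $H'=1/(1-q^b)$, where $a$ and $b$ divide $\omega$ but neither divides the other. With $g=\gcd(a,b)$, we get $(1-q^g)H_{11}=1-q^g+\cdots$. So for two incomparable symmetrizer entries the wall-crossing is not positive, however large $r$ is.
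\end{example}

\section{Positivity for Two Walls}
\subsection{Systems of Parameters}
All rings here are finitely generated $\N$-graded algebras with degree zero part $\C$. For such a ring $R$ and a submonoid $\Gamma\subset\N$, let $V_\Gamma$ be the common zero locus of the homogeneous elements whose degrees are not in $\Gamma$. We call its points \textbf{$\Gamma$-null}. The next lemma is a version of a standard criterion (compare \cite{K}).

\begin{lemma}\label{hsop}
Let $e_1,\ldots,e_k$ be positive integers with $\dim V_\Gamma\leq\#\{l:e_l\in\Gamma\}$ for every $\Gamma$. Then there are elements of degrees $e_1,\ldots,e_k$ whose only common zero is the origin.
\end{lemma}
\begin{proof}
Stratify the nonzero points by the set $L$ of those $l$ for which $R_{e_l}$ does not vanish at the point. On an irreducible component of a stratum, the degrees of the nonzero homogeneous functions form a monoid $\Gamma$, and $e_l\in\Gamma$ exactly for $l\in L$. So the component has dimension at most $|L|$. Each of its points imposes $|L|$ independent linear conditions on $\prod R_{e_l}$. A general tuple therefore has finitely many zeros in each stratum. Since its zeros are stable under $\C^*$, it has none.
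\end{proof}

Now suppose that $R$ is a finite extension of a graded polynomial ring $\C[p_1,\ldots,p_\nu,\theta]$. We call the $p_k$ \textbf{parameters}, and let $\nu(\Gamma)$ count those with degree in $\Gamma$. Then $\dim V_\Gamma\leq\nu(\Gamma)+1$, and we call $\Gamma$ \textbf{exceptional} if equality holds. By finiteness, an exceptional $\Gamma$ has the following property.
\begin{quote}
$(*)$ Over any values of the parameters such that $p_k=0$ whenever $\deg p_k\notin\Gamma$, there are infinitely many $\Gamma$-null points.
\end{quote}

\begin{lemma}\label{criterion}
Let $\mathcal M$ be a finitely generated graded $R$-module, free over $\C[p_1,\ldots,p_\nu,\theta]$, and let $G$ be the Hilbert series of $\mathcal M/(p_1,\ldots,p_\nu)\mathcal M$. Let $c\mid n$, and suppose every exceptional monoid contains $c$. If $1<c<n$, suppose also that every exceptional monoid containing all integers $\geq n-1$ contains $1$. Then $G\in\cC_c$.
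\end{lemma}
\begin{proof}
By Lemma \ref{hsop}, $R$ has a system of parameters of degrees $\deg p_1,\ldots,\deg p_\nu,c$. It is a regular sequence on the Cohen--Macaulay module $\mathcal M$, so $(1-q^c)G\in\cP$. This settles $c=1$ and $c=n$.

For other $c$, let $\Sigma$ be the monoid consisting of $c\N$ and all integers $\geq n-1$. For a finite nonempty $\Xi\subset\Z$, the span $\C[\Sigma-\Xi]$ is a one-dimensional Cohen--Macaulay module over $\C[\Sigma]$. Lemma \ref{hsop} applies to $R\otimes\C[\Sigma]$ with degrees $\deg p_1,\ldots,\deg p_\nu,c,1$. Indeed, the second factor can add a dimension to $V_\Gamma$ only if $\Sigma\subset\Gamma$. In that case $c\in\Gamma$, and also $1\in\Gamma$ if $\Gamma$ is exceptional.

Dividing $\mathcal M\otimes\C[\Sigma-\Xi]$ by this system shows that
$$\Phi\cdot\sum_{k\in\Sigma-\Xi}q^k\in\cP,\qquad\text{where }\Phi=(1-q)(1-q^c)G.$$
Taking constant terms, the coefficients of the Laurent polynomial $\Phi$ have nonnegative sum over every set $\Xi-\Sigma$. Also $\Phi(1)=0$. By Hall's marriage theorem, the terms $-q^l$ of $\Phi$, counted with multiplicity, can be matched bijectively with its terms $+q^k$ so that $l-k\in\Sigma$. Hence $G$ is a sum of series $q^k[w]/(1-q^c)$ with $w\in\Sigma$. For $w\geq n-1$ this is a shifted atom, and for $c\mid w$ it lies in $\cP/(1-q)$.
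\end{proof}

\subsection{The Family of a Collision}
To an atom $H$ of period $a$ we attach a ring $O$. If $a\in\{1,n\}$, let $O=\C[u]$ with $\deg u=a$, and write $s=u$ when $a=1$. Otherwise let $O=\C[s,u]$ with $\deg s=1$ and $\deg u=a$, and give it the parameter
$$\lambda=s^w+s^{w-a}u.$$
Then $O$ is free of rank $w$ over $\C[\lambda,u]$. In all cases $H$ is the Hilbert series of $O/(\lambda)$, where $\lambda$ is omitted if it was not defined.

Let $O'$, with elements $s',u',\lambda'$, be the ring of a second atom $H'$ of period $b$. Let $\ell=\lcm(a,b)$, assume $\ell\mid\omega$, and take $e=\omega/\ell$. We will also use an \textbf{auxiliary} version, in which $O'=\C[u']$ with $\deg u'=\ell$ and $b$ is replaced by $\ell$.

Let $K_0\in O\otimes O'$ be homogeneous of degree $\omega$. Put $K=K_0+\sum t_{\mathfrak m}\mathfrak m$, where $\mathfrak m$ runs over the monomials of smaller degree and $t_{\mathfrak m}$ is a new variable of degree $\omega-\deg\mathfrak m$. Define
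$$\wt R=\big(O^{\otimes I}\otimes O'^{\otimes J}\otimes Z_{ij}\otimes\C[t_{\mathfrak m}]\big)\big/\big(z_{\alpha\beta}-K_{\alpha\beta}\big).$$
The tensor powers are taken over $\C[\lambda]$ and $\C[\lambda']$, and $K_{\alpha\beta}$ is $K$ in the factors $\alpha$ and $\beta$. The parameters $p$ are $\lambda,\lambda',\sigma$ and the $t_{\mathfrak m}$. Let $R=\wt R^S$.

Call $K_0$ \textbf{admissible} if $\dim\wt R/(p)\leq1$. By Lemma \ref{twist}(1), the forms
\begin{equation}\label{special}
K_0=(u^{L/a}-u'^{L/b})^{e'},\qquad e'L=\omega,\quad \ell\mid L,\quad e'\equiv e\bmod2,
\end{equation}
are admissible.

By Lemma \ref{cm}, the ring in the numerator above is Cohen--Macaulay of dimension $ij+\nu+1$. So for admissible $K_0$, the $ij$ equations and the $\nu$ parameters form a regular sequence. Thus $\wt R$ is finite and free over $\C[p,\theta]$ for a suitable homogeneous $\theta\in R$, and so is each $\operatorname{Hom}_S(U,\wt R)$, for $U$ a representation of $S$. The Koszul complex gives
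\begin{equation}\label{trace}
\Tr\big(\pi|\wt R/(p)\big)=H_{\pi_1}H'_{\pi_2}\frac{\Tr(\pi|Z_{ij}/\sigma Z_{ij})}{\Tr(\pi|\C[z])},
\end{equation}
with $H'=1/(1-q^\ell)$ in the auxiliary version.

The dimension of $V_\Gamma$ is upper semicontinuous in $K_0$, and there are countably many $\Gamma$. We fix a very general $K_0$. It is admissible, and \emph{a monoid that is exceptional for it is exceptional for every admissible form}. We may therefore apply $(*)$ to whichever form in \eqref{special} is convenient.

\begin{lemma}\label{descent}
Every exceptional $\Gamma$ contains $\gcd(ia,\ell)$.
\end{lemma}
\begin{proof}
Put $l=\ell/a$ and $\Gamma'=\{k:ak\in\Gamma\}$. Let $\mathcal Q$ be the space of polynomials $Q(u)=u^l+\sum Q_ku^{l-k}$, with the sum over $k\in\Gamma'\cap[1,l]$. Apply $(*)$ with $\sigma=\lambda=\lambda'=0$ and $K=(Q(u)-u'^{\ell/b})^e$.

By Lemma \ref{twist}(1), at each null point all the $Q(u_\alpha)$ and $u_\beta'^{\ell/b}$ have a common value. This value determines the point up to finitely many choices, so infinitely many values occur. The invariant $\sum_\beta u_\beta'^{\ell/b}$ then shows that $l\in\Gamma'$. So the constant term of $Q$ is free, and a general $Q\in\mathcal Q$ has a multiset of $i$ roots whose $k$th power sums vanish for all $k\notin\Gamma'$. On a small ball in $\mathcal Q$ where the roots $\xi$ are simple and nonzero, one choice of multiplicities $m_\xi$ works identically:
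\begin{equation}\label{power}
\sum_\xi m_\xi=i,\qquad \sum_\xi m_\xi\xi^k=0\quad\text{for }k\notin\Gamma'.
\end{equation}
If the $m_\xi$ are all equal, then $l\mid i$ and we are done.

Otherwise, fix $Q$ in the ball, and let $h\in[1,l-1]$ be the degree of the polynomial interpolating the values $m_\xi$. Its leading coefficient is $\sum m_\xi\xi^{l-1-h}/Q'(\xi)\neq0$. For $k\in\Gamma'$ with $h<k\leq l$, the derivative of $\sum m_\xi\xi^{k-h}$ with respect to $Q_k$ is $-(k-h)$ times this number. So $k-h\in\Gamma'$.

Let $g$ be the least positive element of $\Gamma'$. Since $l-h\in\Gamma'$, we have $g+h\leq l$. We argue as in the Fine--Wilf periodicity lemma. Adding $g$ to numbers at most $h$, and subtracting $h$ from larger ones, preserves $\Gamma'\cap[1,g+h]$. This map is addition of $g$ modulo $g+h$. Any $k\in\Gamma'\cap[1,l]$ can be brought into this interval by subtracting $h$, so $\Gamma'$ contains the least positive residue of $k$ modulo $\gcd(g,h)$. Minimality of $g$ forces $g\mid k$.

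Hence $g\mid l$, and $Q$ is a polynomial in $u^g$. Let $\rho$ be a primitive $g$th root of unity. By \eqref{power}, $\sum_\xi(m_\xi-m_{\rho\xi})\xi^k=0$ for $0\leq k<l$, so $m_\xi=m_{\rho\xi}$ by the Vandermonde determinant. Thus $g\mid i$, and $\gcd(i,l)\in\Gamma'$.
\end{proof}

\begin{lemma}\label{smooth}
Suppose $\ell\geq2$, $\omega\geq\max(n,6)\ell$ and $a<n$. Suppose also that either $\ell\nmid ia$, or $O'$ is the ring of an atom of period $b<n$. Then every exceptional $\Gamma$ containing all integers $\geq n-1$ contains $1$.
\end{lemma}
\begin{proof}
Assume $1\notin\Gamma$. In \eqref{special} take $e'\in\{1,2\}$, so that $L=\kappa\ell$ with $\kappa\geq3$ and $L\geq n$. Put
$$F=u^{L/a}+ts,\qquad F'=u'^{L/b}+ts',\qquad K=(F-F')^{e'},$$
omitting $ts'$ if there is no $s'$. The parameters $\lambda,\lambda',\sigma$ and the nonzero lower coefficients of $K$ all have degree at least $n-1$. So $(*)$ applies for all values of $\lambda,\lambda',\sigma,t$.

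The equations on $(F_\alpha,F'_\beta,\sigma)$ are homogeneous and invariant under a common translation of the $F_\alpha$ and $F'_\beta$. By Lemma \ref{twist}(1), they have finitely many solutions $(c_\alpha,c'_\beta,1)$ up to translation. The solutions with $\sigma=\rho^{e'd}\neq0$ are therefore
$$F_\alpha=\xi+\rho c_\alpha,\qquad F'_\beta=\xi+\rho c'_\beta.$$
These values determine the point up to finitely many choices. So for one choice of $(c_\alpha,c'_\beta)$, there is a holomorphic family of null points over an open ball in the independent coordinates $\lambda,\lambda',t,\rho,\xi$. In it, $s_\alpha$ is the value at $y=\xi+\rho c_\alpha$ of a local branch $s_\alpha(y)$ of the solutions of $F=y$.

For each value $c$ of the $c_\alpha$, put $\varphi_{c,k}(y)=\sum_{c_\alpha=c}s_\alpha(y)^k$. The invariant $\sum s_\alpha$ has degree 1, so
$$\sum_c\varphi_{c,1}(\xi+\rho c)=0.$$
Applying $\partial_\xi^{i-k}\partial_\rho^k$ for $0\leq k\leq i$ gives a Vandermonde system, which shows that $\partial_y^i\varphi_{c,1}=0$ for every $c$. Differentiating $F=y$ gives $\partial_ts_\alpha=-s_\alpha\partial_ys_\alpha$, and hence
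$$(k+1)\,\partial_t\varphi_{c,k}=-k\,\partial_y\varphi_{c,k+1}.$$
By induction every $\varphi_{c,k}$ is a polynomial in $y$. So the multiset $\{s_\alpha(y):c_\alpha=c\}$ is invariant under monodromy in $y$.

For fixed $\lambda\neq0$ we have $u=\lambda s^{a-w}-s^a$, or $u=s$ if $a=1$. So $F$ is a rational function of $s$ of degree $wL/a$, and its monodromy is transitive. Hence $L/a=\kappa\ell/a$ divides every multiplicity in the list $(F_\alpha)$. In particular $\ell\mid ia$, which is a contradiction in the first case. In the second case, the same argument shows that $L/b$ divides every multiplicity in $(F'_\beta)$. This contradicts Lemma \ref{twist}(2).
\end{proof}

\subsection{Collisions of Atoms}

\begin{theorem}\label{twowall}
Let $H,H'$ be atoms of periods $a,b$, and let $\ell=\lcm(a,b)$. Suppose $\omega=e\ell$ for an integer $e\geq\max(n,6)$. Then $H_{ij}\in\cC_c$, where $c=\gcd(ia,jb,\ell)$.
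\end{theorem}
\begin{proof}
There are two cases.

\paragraph{Case 1: $c=\ell$.} By \eqref{trace}, $H_{ij}$ is the Hilbert series of the $\chi_\eta\otimes\chi_{\eta'}$-isotypic part of $\wt R/(p)$. Lemma \ref{descent} gives the first hypothesis of Lemma \ref{criterion}. If $1<\ell<n$, then $a,b<n$, and Lemma \ref{smooth} gives the second.

\paragraph{Case 2: $c<\ell$.} The construction of $H_{ij}$ is symmetric in the two atoms, so we may assume that $c'=\gcd(ia,\ell)<\ell$. Then $a<n$ and $\ell\geq2$. Put
$$A=(1-q^\ell)H'=[w'](1+q^b+\cdots+q^{\ell-b}),$$
and let $\mathsf s_\mu[A]$ be the Schur function evaluated at the monomials of $A$. By the Frobenius character formula, $H'_{\pi_2}=\big(\tfrac1{1-q^\ell}\big)_{\pi_2}\sum_{\mu\vdash j}\chi^\mu(\pi_2)\,\mathsf s_\mu[A]$. So \eqref{trace} gives
$$H_{ij}=\sum_{\mu\vdash j}G_\mu\,\mathsf s_\mu[A],$$
where $G_\mu$ is the graded multiplicity of $\chi_\eta\otimes\chi_{\eta'}\chi^\mu$ in the auxiliary version of $\wt R/(p)$. Lemmas \ref{criterion}, \ref{descent} and \ref{smooth} show that $G_\mu\in\cC_{c'}$.

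Since $c'<n$, the series $G_\mu$ is a $\cP$-combination of $1/(1-q)$ and of series $[w]/(1-q^{c'})$ with $w\geq n-1$. It therefore suffices to show that
$$P=\mathsf s_\mu[A]\,\frac{1-q^c}{1-q^{c'}}\in\cP.$$
Suppose $\xi^{c'}=1$ and $\xi^c\neq1$. Then $\xi^\ell=1$ and $\xi^{jb}\neq1$. At $q=\xi$, multiplication by $\xi^b$ permutes the monomials of $A$, so $\mathsf s_\mu[A]$ vanishes by homogeneity. Thus $P$ is a polynomial.

Next, $A$ is symmetric and unimodal. This is clear for $b\in\{1,n\}$, and otherwise follows from $(1-q)A=(1-q^{w'})(1+q^b+\cdots+q^{\ell-b})$ and $w'>\ell-b$. So $A$ is a character of $SL_2$ up to a monomial, and hence so is $\mathsf s_\mu[A]=\sum f_kq^k$. We finish as in \cite[Proposition 10.1]{RSW}. Up to the center of symmetry of $\mathsf s_\mu[A]$, the coefficients of $P$ are sums of differences $f_k-f_{k-c}\geq0$. As $P$ is symmetric about a center that is no larger, all its coefficients are nonnegative.
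\end{proof}

\section{Positivity of Theta Functions and Cluster Variables}
Consider classes lying in a plane on which $\omega\neq0$. Call a product of factors with such classes \textbf{sorted} if $\omega(\gamma,\gamma')\geq0$ whenever $\gamma$ comes before $\gamma'$. From now on $r\geq\max(n,6)$ divides $B$.

\begin{lemma}\label{sort}
Modulo terms of degree greater than $k$, any finite product of good factors with classes in such a plane equals a sorted product of good factors.
\end{lemma}
\begin{proof}
Split each factor into factors whose series are monomial multiples of single atoms. Suppose two adjacent factors, of classes $\gamma,\gamma'$ and periods $a,b$, are out of order. By \eqref{div}, Theorems \ref{formula} and \ref{twowall} apply, with $x,y$ monomial multiples of $Y^\gamma,Y^{\gamma'}$. They swap the two factors and insert new ones. These are good, because $\gcd(ia,jb,\ell)$ divides $c(i\gamma+j\gamma')$.

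Count the pairs that are out of order according to the sum of their degrees, which is at most $2k$. A swap removes one such pair, and creates only pairs with a larger sum. So the list of counts decreases lexicographically, and the process stops.
\end{proof}

\begin{lemma}\label{walls}
At a generic point $x\in\gamma^\perp$, the product $E_x$ of the series on the walls of $\mathfrak D$ through $x$ is a product of good factors, modulo terms of degree greater than any given $k$.
\end{lemma}
\begin{proof}
We induct on $k$, and discard the walls that are trivial to this order. Follow the ray $x+t\wt B\gamma$, $t\geq0$, which stays in $\gamma^\perp$. For large $t$ it meets only incoming walls, so the claim holds there. As $t$ decreases, the product changes only at finitely many points, where the ray crosses a codimension two stratum transversally within $\gamma^\perp$.

The classes of the walls at such a point span a plane, on which $\omega\neq0$ by transversality. The stratum divides each hyperplane $\gamma'^\perp$ through it into an incoming half, in the direction $\wt B\gamma'$, and an outgoing half. Consistency around the stratum says that the sorted product of the outgoing series equals a product of the incoming series.

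The incoming series for $\gamma$ is already known to be good to order $k$, and the others are good to order $k-1$. Terms of degree $k$ are central to this order. So changing them in the incoming series for another hyperplane changes only the outgoing series for that hyperplane, and we may assume that all the incoming series are good. Lemma \ref{sort} and the uniqueness of sorted factorizations now show that the outgoing series for $\gamma$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E=E_\eta(H,Y^\gamma)$ be a good factor, and let a broken line carrying $X^m$ cross its wall. Put $k=(\gamma,m)$, which is a multiple of $c(\gamma)$. Since the velocity is $-m$, the crossing sends $X^m$ to
$$X^mE_\eta\big((1-q^k)H,Y^\gamma\big)\quad\text{if }k>0,\qquad X^mE_\eta\big((q^k-1)H,Y^\gamma\big)\quad\text{if }k<0.$$
In both cases the first argument lies in $\cP$, so the result is positive. By Lemma \ref{walls}, every broken line has its coefficient in $\cP$. This proves (1) and (2).

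The anti-involution that inverts $v$ and fixes each $X^m$ sends each initial wall series to its inverse. By uniqueness of $\mathfrak D$ it does the same to each $E_x$, so it commutes with wall-crossing. Thus the coefficients of theta functions are invariant under $v\mapsto v^{-1}$. Being positive, such a coefficient equals 0 or 1 whenever its value at $v=1$ is 0 or 1, respectively.

At $v=1$, uniqueness identifies the wall-crossings of $\mathfrak D$ with those of the classical cluster scattering diagram. We use the following facts about that diagram \cite[Sections 2--4]{GHKK}. Each seed has a chamber and a basis $g_1,\ldots,g_M$ of $\Z^M$, and mutation at $k$ changes only $g_k$. The theta functions $\vartheta_{g_l}$ are the variables of the seed, and they expand as $X^{g_l}$ in its chamber. Hence the theta function $\vartheta_{g'_k}$ of the mutated variable expands in that chamber as
$$X^{-g_k+\sum_l\max(b_{lk},0)g_l}+X^{-g_k+\sum_l\max(-b_{lk},0)g_l},$$
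where $(b_{lk})$ is the exchange matrix of the seed.

By the previous paragraph, the quantum theta functions have exactly these expansions. The displayed expression is the quantum mutation rule of \cite{BZ}. So, by induction on the length of a mutation sequence, the quantum cluster variables are theta functions expanded in the initial chamber, and they are positive by (1). The hypotheses on $D$ and $B$ are preserved by mutation, so any seed may be taken as the initial one. This proves (3).
\end{proof}

\section{Future Research}
The size of $r$ enters only through Lemma \ref{smooth}. There it provides a deformation parameter $t$ of degree at least $n-1$, and a common divisor $\kappa\geq3$ of the multiplicities. We expect that the conclusion does not need it.

\begin{conjecture}
Theorem \ref{twowall} holds for every $e\geq1$.
\end{conjecture}

By Section 5, this would give Theorem \ref{main} for every $B$ with symmetrizer entries in $\{\delta,n\delta\}$.

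It is also natural to consider symmetrizers with more than two values, totally ordered by divisibility. Our atoms do not seem to suffice there, because Case 2 of Theorem \ref{twowall} needs one of the two walls to supply a polynomial that is unimodal in $q$ itself. For incomparable entries, Example \ref{bad} shows that a proof of quantum positivity cannot rest on the positivity of all wall-crossings.

\end{document}
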